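\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\hE}{\widehat E}
\newcommand{\EG}{\underline{E}\Gamma}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title[A short proof of the admissible HR sequence]{A short proof of the admissible Higson--Roe sequence for transformation groupoids}
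\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Benameur and Moulard which places the Baum--Connes map of $X\rtimes\Gamma$, for any admissible completion, in a six-term exact sequence with their analytic structure groups. An explicit isometry replaces the Pimsner--Popa--Voiculescu theorem, and functoriality follows from the five lemma. The space $X$ need not be finite dimensional, the group $\Gamma$ need not be finitely generated, and the completion need not be Morita compatible.
\end{abstract}

\maketitle

\section*{Introduction}

Keswani \cite{Ke} proved that rho invariants are rigid for torsion-free groups whose maximal Baum--Connes map is bijective. Higson and Roe \cite{HR10} explained this by an exact sequence. Its third term, the analytic structure group, carries the relevant invariants and vanishes when assembly is bijective. A group $\Gamma$ which fails Keswani's hypothesis may still act on a compact space $X$ in such a way that the groupoid $X\rtimes\Gamma$ satisfies it. Benameur and Roy constructed the sequence for these groupoids with the reduced completion \cite{BR20,BR21,BR22}. Benameur and Moulard \cite{BM} then treated all admissible completions, including the maximal one and the one used in the rectified conjecture of \cite{BGW}.

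The proof in \cite{BM} builds on the reduced theory, and hence on an equivariant version \cite{BR22} of the Pimsner--Popa--Voiculescu theorem \cite{PPV}. The purpose of this paper is to obtain the same sequence, with the same structure groups, directly from the foundations of $KK$-theory. We use no theorem from \cite{BM,BR20,BR21,BR22}, and no version of Voiculescu's theorem is quoted.

Here are the statements. Let $\Gamma$ be a countable discrete group and $X$ a compact metrizable $\Gamma$-space. Let $C(X)\rtimes\Gamma$ be any $C^*$-completion between the maximal and the reduced one. Given a proper cocompact $\Gamma$-space $Z$, choose an equivariant, fiberwise faithful and non-degenerate representation of $C_0(Z)$ on $C(X)\otimes H$. To its amplification, \cite{BM} attaches a Hilbert $C(X)\rtimes\Gamma$-module $\cE_Z$ and a Roe algebra $D^*_\Gamma(\cE_Z)$. They are described in Section \ref{sec:roe}.

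\begin{theorem}\label{thm:A}
There is a periodic exact sequence
\begin{multline*}
\cdots\to KK_i^\Gamma(C_0(Z),C(X))\xrightarrow{\ \mu_Z\ }K_i(C(X)\rtimes\Gamma)\\
\to K_i(D^*_\Gamma(\cE_Z))\to KK_{i+1}^\Gamma(C_0(Z),C(X))\to\cdots
\end{multline*}
in which $\mu_Z$ is the Baum--Connes index map. It is functorial for inclusions $Z\subset Z'$ and, up to canonical isomorphism, independent of the representation.
\end{theorem}

The structure groups are $\cS_i(\Gamma,X)=\varinjlim_Z K_{i+1}(D^*_\Gamma(\cE_Z))$, where $Z$ runs over the cocompact subspaces of the classifying space $\EG$ for proper actions.

\begin{theorem}\label{thm:B}
The assembly maps $\mu_0,\mu_1$ fit into an exact sequence
$$\xymatrix{
RK_{0,\Gamma}(\EG,X)\ar[r]^-{\mu_0}&K_0(C(X)\rtimes\Gamma)\ar[r]&\cS_1(\Gamma,X)\ar[d]\\
\cS_0(\Gamma,X)\ar[u]&K_1(C(X)\rtimes\Gamma)\ar[l]&RK_{1,\Gamma}(\EG,X).\ar[l]_-{\mu_1}
}$$
\end{theorem}

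For finitely generated $\Gamma$, finite dimensional $X$ and a Morita compatible crossed product, this is the main theorem of \cite{BM}. Our proof also allows any separable unital $\Gamma$-algebra in place of $C(X)$.

We keep the outline of Higson and Roe: an extension, Paschke duality for its quotient, and a direct limit. Three observations shorten it.
\begin{enumerate}
\item The extension comes from a single compression $T\mapsto p(T\otimes1)p$, defined for all invariant pseudolocal operators. Neither propagation nor the reduced sequence is needed.
\item Paschke duality requires only an isometry \emph{modulo locally compact operators} into the chosen module. Since $C_0(Z)$ is commutative and the module has infinite multiplicity, one can write such an isometry down with partitions of unity.
\item No intertwining unitary is needed to compare two modules. Both embed in their direct sum, and the five lemma does the rest.
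\end{enumerate}

The techniques have well-known sources. The duality goes back to Paschke \cite{Pa}, and we follow Higson \cite{Hi} and \cite[Chapter 8]{HR00} in deducing it from absorption; for equivariant versions see \cite{Th}. The closest predecessors of our Theorem \ref{thm:paschke} are \cite{BR22} and the appendix of Guentner, Willett and Yu \cite[Appendix B]{GWY}. The latter treats general coefficients for a particular module, using Kasparov's Hilbert module version of Voiculescu's theorem \cite{Ka80}. Our isometry combines the covering isometries of coarse geometry \cite[Chapter 6]{HR00}, Arveson's use of quasicentral approximate units \cite{Ar}, and the cut-off averaging found in \cite{BR22}. That infinite repeats absorb under weak hypotheses is a general phenomenon, see \cite[Section 3]{GS}. Bunke, Engel and Land \cite{BEL} avoid absorption by working with categories of modules, and prove duality for cocompact complexes by homotopy-theoretic means. Mao \cite{Ma} has recently studied Roe algebras and Paschke maps for general \'etale groupoids, which we do not consider.

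\section{Preliminary results}

\subsection{Conventions and standard facts}\label{sec:facts}

Throughout, $B$ is a separable unital $\Gamma$-algebra, for instance $C(X)$. We let $A$ be the completion of the algebra of finite sums $\sum b_\gamma u_\gamma$ in a $C^*$-norm which dominates the reduced norm. Thus $A$ is a quotient of $B\rtimes_{\max}\Gamma$, and $\sum b_\gamma u_\gamma\mapsto b_1$ extends to a conditional expectation $\mathbb E:A\to B$.

The space $Z$ is non-empty, second countable, locally compact and Hausdorff, with a proper cocompact action of $\Gamma$. We fix a cut-off function, that is, a non-negative $c\in C_c(Z)$ with $\sum_\gamma\gamma(c)^2=1$.

Hilbert modules are countably generated, and operators are adjointable unless otherwise stated. We write $S\sim T$ if $S-T$ is compact, $\gamma(T)=\gamma T\gamma^{-1}$ for operators between equivariant modules, and $F^\infty=\ell^2(\mathbb N)\otimes F$.

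If $a_j\in\cL(F,F_j)$ and $\sum_j a_j^*a_j=1$ strongly, then $\xi\mapsto(a_j\xi)_j$ is an adjointable isometry. Hence, for any bounded family of operators $S_j$ defined on the $F_j$, the \emph{column} $(S_ja_j)_j$ is adjointable and
\begin{equation}\label{eq:column}
\|(S_ja_j)_j\|\le\sup\nolimits_j\|S_j\|.
\end{equation}
It is an isometry if all the $S_j$ are.

An equivariant Kasparov cycle is a pair $(F,T)$. Here $F$ is an equivariant Hilbert $B$-module with an equivariant, possibly degenerate, representation of $C_0(Z)$, and
$$[T,f],\qquad (T^2-1)f,\qquad (T-T^*)f,\qquad(\gamma(T)-T)f$$
are compact for all $f\in C_0(Z)$ and $\gamma\in\Gamma$. In degree $0$ the module is graded and $T$ is odd. The cycle is degenerate if these operators vanish. We abbreviate $KK_i^\Gamma(C_0(Z),B)$ to $KK_i^\Gamma(Z,B)$.

Besides basic $K$-theory and the definitions of the Kasparov product and of descent \cite{Ka88,Bl}, we use three standard facts.
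\begin{itemize}
\item[(F1)] \emph{Stabilization} \cite{Ka80}. Every Hilbert $B$-module admits an adjointable isometry into $B^\infty$.
\item[(F2)] \emph{Quasicentral approximate units} \cite[Sections 1--2]{Ar}. Given $f_1,f_2,\ldots$ in $\cL(F)$, there are positive $d_n\in\cK(F)$ with $\sum_n d_n^2=1$ strongly and $\|[f_k,d_n]\|\le2^{-n}$ for $k\le n$.
\item[(F3)] \emph{Operator homotopy} \cite[Remarques 5.11]{BS}. Equality in $KK_i^\Gamma(Z,B)$ is the equivalence relation on cycles generated by unitary equivalence, norm-continuous homotopy of $T$, and addition of degenerate cycles. (The non-equivariant case is \cite[Theorem 18.5.3]{Bl}; see also \cite[Section 2]{GS}.)
\end{itemize}

\subsection{Modules and dual algebras}

\begin{definition}
A \emph{$Z$-module} is an equivariant Hilbert $B$-module with a non-degenerate equivariant representation of $C_0(Z)$. For $Z$-modules $F,G$, put
\begin{align*}
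\fD(F,G)&=\{T\in\cL(F,G)^\Gamma:\ fT\sim Tf\text{ for all }f\in C_0(Z)\},\\
\fC(F,G)&=\{T\in\fD(F,G):\ Tf\sim0\text{ for all }f\in C_0(Z)\},
\end{align*}
and $\fQ(F,G)=\fD(F,G)/\fC(F,G)$. For $F=G$ we obtain $C^*$-algebras $\fD(F)$, $\fC(F)$ and $\fQ(F)$.
\end{definition}

\begin{definition}
A $Z$-module $E$ is \emph{locally full} if for every non-empty open $U\subset Z$ there is $\zeta\in\overline{C_0(U)E^\infty}$ with $\langle\zeta,\zeta\rangle=1$. An \emph{ample} module is one of the form $\hE=\ell^2(\Gamma)\otimes E^\infty$ with $E$ locally full. The group acts diagonally on $\hE$, by the regular representation on the first factor.
\end{definition}

Ample modules exist: take $E=\ell^2(Z_0)\otimes B$, with $Z_0\subset Z$ countable, dense and invariant.

\begin{example}\label{ex:BM}
Let $B=C(X)$, and let $E=C(X)\otimes H$ carry an equivariant representation of $C_0(Z)$ which is faithful and non-degenerate in every fiber. A partition of unity on $X$ shows that $E$ is non-degenerate. Given $U$, choose $0\ne f\in C_c(U)$. At each point of $X$ some section in $fE$ is non-zero. By compactness there are $\xi_1,\dots,\xi_k\in fE$ such that $b=\sum\langle\xi_j,\xi_j\rangle$ is invertible. The vector $\zeta=(\xi_1,\dots,\xi_k,0,\dots)b^{-1/2}$ shows that $E$ is locally full. So the amplified modules $\hE=C(X)\otimes\widehat H$ used in \cite{BM} are ample.
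\end{example}

\subsection{Averaging}

Let $F$ be as in the definition of a Kasparov cycle, so that its representation may be degenerate. Then $F_0=\overline{C_0(Z)F}$ is a $Z$-module, and each $f\in C_0(Z)$ defines adjointable operators $F\to F_0$ and $F_0\to F$. Let $\fM(F)$ be the $C^*$-algebra of all $T\in\cL(F)$ with $fT\sim Tf\sim\gamma(T)f$ for all $f$ and $\gamma$. For such $T$ set
$$\overline T=\sum_\gamma\gamma(cTc)\in\cL(F_0)^\Gamma.$$
This is the compression of $\bigoplus_\gamma\gamma(T)$ by the isometry $(\gamma(c))_\gamma:F_0\to\ell^2(\Gamma,F)$.

\begin{lemma}\label{lem:avg}
For $T\in\fM(F)$ we have $\overline T\in\fD(F_0)$ and
\begin{equation}\label{eq:conn}
\overline Tf\sim fT\quad\text{as operators }F\to F_0,\qquad f\in C_0(Z).
\end{equation}
The map $T\mapsto[\overline T]$ is a unital $*$-homomorphism $\fM(F)\to\fQ(F_0)$, and it kills $T$ if $Tf\sim0$ for all $f$. If $F=F_0$ and $T\in\fD(F)$, then $T-\overline T\in\fC(F)$.
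\end{lemma}

\begin{proof}
For $f\in C_c(Z)$ the following sums are finite, and \eqref{eq:conn} follows by density:
$$\overline Tf=\sum_\gamma\gamma(c)\cdot\gamma(T)\gamma(c)f\sim\sum_\gamma\gamma(c)\cdot\gamma(c)fT=fT.$$
Let $Y$ be one of the operators $[\overline T,g]$ with $g\in C_0(Z)$, or $\overline S\,\overline T-\overline{ST}$, or $\overline T$ when all $Tf$ are compact. By \eqref{eq:conn}, $Yf_1f_2:F\to F_0$ is compact for all $f_1,f_2\in C_0(Z)$. Every function is a product of three, so $Yf$ is compact on $F_0$ for all $f$. For $g\in C_c(Z)$, properness gives $f\in C_c(Z)$ with $[\overline T,g]=[\overline T,g]f$. Hence $\overline T\in\fD(F_0)$, and the assertions on $T\mapsto[\overline T]$ follow. The last assertion is \eqref{eq:conn}.
\end{proof}

\section{The HR sequence of a cocompact space}

\subsection{Admissible Roe algebras}\label{sec:roe}

For a $Z$-module $F$, put $F_A=F\otimes_BA$ and $T_A=T\otimes1$. We write $f$ for $f_A$. If $T$ is compact, so is $T_A$, because $B$ acts on $A$ by compact operators. The unitaries $U_\gamma(\xi\otimes a)=\gamma\xi\otimes u_\gamma a$ satisfy $U_\gamma T_AU_\gamma^*=\gamma(T)_A$. For cut-off functions $c,c',c''$, the finite sums
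$$p_{c',c}=\sum_\gamma c'\gamma(c)U_\gamma\qquad\text{satisfy}\qquad p_{c',c}^*=p_{c,c'},\qquad p_{c'',c'}\,p_{c',c}=p_{c'',c}.$$
They commute with $T_A$ modulo compacts for every $T\in\fD(F)$. In particular $p=p_{c,c}$ is a projection, the Mishchenko projection. Put
$$\cE_F=pF_A,\qquad T^\flat=pT_Ap,\qquad D^*_\Gamma(\cE_F)=\{T^\flat+K:\ T\in\fD(F),\ K\in\cK(\cE_F)\}.$$
The operators $p_{c',c}$ canonically identify the modules and algebras obtained from different cut-off functions.

\begin{proposition}\label{prop:ext}
The map $T\mapsto T^\flat$ induces an injective $*$-homomorphism $\fQ(F)\to\cL(\cE_F)/\cK(\cE_F)$. Hence $D^*_\Gamma(\cE_F)$ is a $C^*$-algebra, and there is an extension
\begin{equation}\label{eq:ext}
0\to\cK(\cE_F)\to D^*_\Gamma(\cE_F)\to\fQ(F)\to0.
\end{equation}
\end{proposition}

\begin{proof}
Since $[p,T_A]\sim0$, the map is multiplicative modulo compacts, and the formula for $p$ shows that it kills $\fC(F)$. Conversely, suppose that $T^\flat$, and hence $pT_A$, is compact.

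The map $R:F_A\to F$, $\xi\otimes a\mapsto\xi\,\mathbb E(a)$, is contractive, since $\langle\eta,Ry\rangle=\mathbb E\langle\eta\otimes1,y\rangle$. So $\Phi(S)\xi=RS(\xi\otimes1)$ defines a contraction $\Phi$ from $\cL(F_A)$ to the bounded linear maps on $F$. It sends the rank-one operator $\theta_{\xi\otimes u_\gamma,\eta\otimes u_\nu}$ to $\theta_{\xi,\eta}$ if $\gamma=\nu$, and to $0$ otherwise. Thus $\Phi(\cK(F_A))\subset\cK(F)$, and $c^2T=\Phi(pT_A)$ is compact. By invariance, the finite sum $fT=\sum_\gamma f\gamma(c^2T)$ is compact for every $f\in C_c(Z)$. So $T\in\fC(F)$.
\end{proof}

\begin{remark}\label{rem:same}
For $F=C(X)\otimes\widehat H$, these are the module $\cE_Z$ and the algebra $D^*_\Gamma(\cE_Z)$ of \cite[Section 2.1]{BM}. There the module is realized as $pF_A$, and $S\in\cL(pF_A)$ is called a lift of $T$ if
$$Sa\sim aT_A\quad\text{and}\quad a^*S\sim T_Aa^*\qquad\text{for all }a\in p\,(C_0(Z\times X)\rtimes\Gamma).$$
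The Roe algebra is the closure of the set of lifts of norm limits of finite propagation operators in $\fD(F)$. Now $T_A$ commutes with $C_0(Z\times X)\rtimes\Gamma$ modulo compacts, so every $T^\flat+K$ is a lift of $T$. Taking $a=p$ shows that every lift has this form. Finally, each $T\in\fD(F)$ agrees modulo $\fC(F)$ with $\overline T$, which has finite propagation for any invariant metric. So the two algebras are equal.
\end{remark}

\subsection{An explicit isometry}

\begin{proposition}\label{prop:abs}
If $\hE$ is ample and $F$ is any $Z$-module, then $\fQ(F,\hE)$ contains an isometry.
\end{proposition}

\begin{proof}
We identify any countable sum of copies of $E^\infty$ with $E^\infty$. For each non-empty open $U\subset Z$ there is an isometry $v_U:F\to E^\infty$ with range in $\overline{C_0(U)E^\infty}$. Indeed, embed $F$ in $B^\infty$ by (F1) and apply $(b_k)_k\mapsto(\zeta b_k)_k$, with $\zeta$ given by local fullness. Note that $\|gv_U\|\le\sup_U|g|$ for every bounded continuous function $g$. We now form three successive columns.

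\emph{Small commutators.} Let $(f_k)$ be a dense sequence in $C_0(Z)$, and fix $n$. Choose a countable locally finite partition of unity $\sum_j\varphi_j^2=1$, with $\varphi_j\in C_c(U_j)$, such that $f_1,\dots,f_n$ vary by at most $2^{-n}$ on each of the non-empty open sets $U_j$. Then
$$W_n=(v_{U_j}\varphi_j)_j:F\to E^\infty$$
is an isometry. If $f=f_k$ with $k\le n$, and $\lambda_j$ is a value of $f$ on $U_j$, then
$$fW_n-W_nf=\big((f-\lambda_j)v_{U_j}\varphi_j\big)_j-\big(v_{U_j}(f-\lambda_j)\varphi_j\big)_j.$$
Both columns have norm at most $2^{-n}$: the first by \eqref{eq:column}, the second because $\sum_j|f-\lambda_j|^2\varphi_j^2\le4^{-n}$.

\emph{Compact commutators.} Take $(d_n)$ as in (F2), and form the isometry
$$W=(W_nd_n)_n:F\to E^\infty.$$
The $n$-th entry of $f_kW-Wf_k$ is $(f_kW_n-W_nf_k)d_n+W_n[f_k,d_n]$. It is compact, and has norm at most $3\cdot2^{-n}$ when $n\ge k$. Hence $fW\sim Wf$ for all $f\in C_0(Z)$.

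\emph{Invariance.} Choose a real $\chi\in C_c(Z)$ with $\chi c=c$. By \eqref{eq:column},
$$V=\big(\gamma(\chi Wc)\big)_{\gamma\in\Gamma}:F\to\ell^2(\Gamma)\otimes E^\infty=\hE$$
is adjointable, and it is invariant by construction. Let $f\in C_c(Z)$. The entries of $fV-Vf$ are compact, and by properness only finitely many are non-zero. So $V\in\fD(F,\hE)$. Moreover $cW^*\chi^2Wc\sim W^*c^2W\sim c^2$, so that, the sums being finite,
$$V^*Vf=\sum_\gamma\gamma(cW^*\chi^2Wc)f\sim\sum_\gamma\gamma(c^2)f=f.$$
Thus $V^*V-1\in\fC(F)$.
\end{proof}

\subsection{Paschke duality}

A \emph{reduced cycle} is a projection $x\in\fQ(F)$ in degree $1$, and a unitary $x\in\fQ(F,G)$ in degree $0$. It is \emph{trivial} if it is the class of the projection onto a direct summand of the $Z$-module $F$, respectively of an isomorphism of $Z$-modules. A lift to $\fD$ of $2x-1$, respectively of $\left(\begin{smallmatrix}0&x^*\\x&0\end{smallmatrix}\right)$, is a Kasparov cycle. Its class $\cl(x)\in KK_i^\Gamma(Z,B)$ is independent of the lift. It is additive, invariant under norm-continuous homotopy, and zero for trivial $x$. Since $M_n(\fQ(F))=\fQ(F^n)$, we obtain the Paschke homomorphism
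$$\cP_F:K_{i+1}(\fQ(F))\to KK_i^\Gamma(Z,B),\qquad[x]\mapsto\cl(x).$$
It is compatible with the inclusion of a direct summand $F\subset F\oplus G$, which only adds trivial cycles.

\begin{lemma}\label{lem:red}
Every element of $KK_i^\Gamma(Z,B)$ has the form $\cl(x)$. A function of reduced cycles which is unchanged by isomorphism, norm-continuous homotopy and addition of trivial cycles depends only on $\cl(x)$.
\end{lemma}

\begin{proof}
Let $(F,T)$ be a Kasparov cycle. By Lemma \ref{lem:avg}, $[\overline T]$ is a self-adjoint unitary in $\fQ(F_0)$, odd in the graded case. It therefore defines a reduced cycle. Relation \eqref{eq:conn} for $T$ and $T^*$ says that $\overline T$ is a $T$-connection on $F_0=C_0(Z)\otimes_{C_0(Z)}F$, in the sense of \cite{CS}. So $(F_0,\overline T)$ is a Kasparov product of the unit cycle $(C_0(Z),0)$ with $(F,T)$, and has the same class. This proves the first assertion.

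Averaging respects unitary equivalences, direct sums and norm-continuous homotopies. It sends degenerate cycles to trivial ones, since for them $\overline T=T|_{F_0}$. Applied to the Kasparov cycle of $x$, it returns $x$. The second assertion now follows from (F3).
\end{proof}

\begin{theorem}\label{thm:paschke}
If $\hE$ is ample, then $\cP_{\hE}$ is an isomorphism.
\end{theorem}

\begin{proof}
Two isometries $v,v'\in\fQ(F,G)$ induce the same map $K_*(\fQ(F))\to K_*(\fQ(G))$ by conjugation, as the path of isometries $(v\cos t,v'\sin t)\in\fQ(F,G\oplus G)$ shows. Proposition \ref{prop:abs} thus gives, for every $F$, a canonical map
$$\kappa_F:K_*(\fQ(F))\to K_*(\fQ(\hE)).$$
These maps are compatible with isomorphisms and with inclusions of summands, and $\kappa_{\hE}=\id$. The inclusion $F\to F\oplus\hE$ and an isometry $F\to\hE\subset F\oplus\hE$ induce the same map, so
\begin{equation}\label{eq:Pk}
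\cP_{\hE}\circ\kappa_F=\cP_F.
\end{equation}
If $x\in\fQ(F)$ is a trivial projection or unitary, then $\kappa_F[x]=0$. Indeed, the infinite repeat $x^\infty\in\fQ(F^\infty)$ is then defined, and $x\oplus x^\infty\cong x^\infty$.

For a projection $x\in\fQ(F)$, put $\kappa(x)=\kappa_F[x]$. For a unitary $x\in\fQ(F,G)$, choose a $Z$-module $L$ and an isomorphism of $Z$-modules $w:G\oplus L\to F\oplus L$; one can take $L=(F\oplus G)^\infty$. Put
$$\kappa(x)=\kappa_{F\oplus L}[w(x\oplus1)].$$
This is independent of $w$, because two choices differ by a trivial unitary. It is independent of $L$, because replacing $(L,w)$ by $(L\oplus L',w\oplus1)$ changes nothing.

In both degrees $\kappa$ is additive, invariant under isomorphism and homotopy, and zero on trivial cycles. By Lemma \ref{lem:red} it defines a homomorphism $KK_i^\Gamma(Z,B)\to K_{i+1}(\fQ(\hE))$. By \eqref{eq:Pk}, $\cP_{\hE}\circ\kappa=\id$. For a projection or unitary $x\in M_n(\fQ(\hE))$ we have $\kappa(x)=\kappa_{\hE^n}[x]=[x]$, since $\kappa_{\hE^n}$ inverts the corner inclusion. So $\kappa\circ\cP_{\hE}=\id$.
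\end{proof}

\subsection{The boundary map}

The Hilbert $A$-module $\cE_F$ induces a homomorphism $m_F:K_*(\cK(\cE_F))\to K_*(A)$. It is compatible with inclusions of summands, and it is an isomorphism when $\cE_F$ is full. Recall that the index map $\mu_Z:KK_i^\Gamma(Z,B)\to K_i(A)$ consists of maximal descent, the product with the Mishchenko projection in $C_0(Z)\rtimes\Gamma$, and the map induced by $B\rtimes_{\max}\Gamma\to A$.

\begin{lemma}\label{lem:index}
The boundary map $\partial$ of \eqref{eq:ext} satisfies $m_F\circ\partial=\mu_Z\circ\cP_F$. If $F$ is ample, then $m_F$ is an isomorphism.
\end{lemma}

\begin{proof}
Descent and change of coefficients send a cycle $(F,T)$ to $(F_A,T_A)$, with $C_0(Z)\rtimes\Gamma$ acting through the operators $f$ and $U_\gamma$. The product with the Mishchenko projection is the compression $(\cE_F,T^\flat)\in KK_i(\mathbb C,A)$. The standard isomorphism $KK_i(\mathbb C,A)\cong K_i(A)$ takes the cycle defined by a projection or unitary in $\cL(\cE_F)/\cK(\cE_F)$ to $m_F$ of its boundary \cite[Section 17.5]{Bl}. The first assertion follows, after passing to $F^n$, from naturality of boundary maps.

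Let $F=\hE$, and take $\zeta$ from local fullness for $U=\{c>\|c\|/2\}$. The translates of $\widehat\zeta=\delta_1\otimes\zeta$ lie in different summands of $\hE$. Hence $\eta=p(\widehat\zeta\otimes1)$ satisfies
$$\langle\eta,\eta\rangle=\sum_\gamma\big\langle\widehat\zeta,\,c\gamma(c)\,\gamma\widehat\zeta\,\big\rangle u_\gamma=\langle\zeta,c^2\zeta\rangle\ge\|c\|^2/4.$$
This element is invertible, so $\cE_F$ is full.
\end{proof}

For ample $F$, Theorem \ref{thm:paschke} and Lemma \ref{lem:index} turn the $K$-theory sequence of \eqref{eq:ext} into the periodic exact sequence
\begin{equation}\label{eq:HR}
\cdots\to KK_i^\Gamma(Z,B)\xrightarrow{\mu_Z}K_i(A)\to K_i(D^*_\Gamma(\cE_F))\to KK_{i+1}^\Gamma(Z,B)\to\cdots.
\end{equation}

\section{The universal structure groups}

\subsection{Change of space and of representation}

Let $\iota:Z\hookrightarrow Z'$ be the inclusion of a closed invariant subspace in a proper cocompact space. Use on $Z$ the restriction of a cut-off function on $Z'$. Restriction $C_0(Z')\to C_0(Z)$ is onto, so a $Z$-module $F$ is a $Z'$-module with \emph{the same} extension \eqref{eq:ext}. Its Paschke map over $Z'$ is $\iota_*\circ\cP_F$.

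Let $F$ be ample over $Z$ and $F'$ ample over $Z'$. Then $F\oplus F'$ is ample over $Z'$, and we have the corner inclusions
$$D^*_\Gamma(\cE_F)\xrightarrow{\ j\ }D^*_\Gamma(\cE_{F\oplus F'})\xleftarrow{\ j'\ }D^*_\Gamma(\cE_{F'}).$$

\begin{proposition}\label{prop:funct}
The map $j'_*$ is an isomorphism on $K$-theory. The map $\iota_{F,F'}=(j'_*)^{-1}j_*$, together with $\iota_*$ and the identity of $K_*(A)$, is a morphism between the sequences \eqref{eq:HR}. Moreover $\iota_{F,F}=\id$, and $\iota_{F',F''}\circ\iota_{F,F'}=\iota_{F,F''}$ whenever $F''$ is ample over a space $Z''\supset Z'$.
\end{proposition}

\begin{proof}
Both $j$ and $j'$ are morphisms of extensions, and $m$ and $\cP$ are compatible with inclusions of summands. So both induce morphisms of the sequences \eqref{eq:HR}. On $K_*(A)$ these are the identity. On the $KK$-groups, $j$ gives $\iota_*$ and $j'$ gives the identity. The five lemma shows that $j'_*$ is bijective, and the second assertion follows.

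If $F=F'$, then $j$ and $j'$ are the two corners of a matrix algebra, so $j_*=j'_*$. Finally, for $y\in K_*(D^*_\Gamma(\cE_F))$, the classes $\iota_{F',F''}\iota_{F,F'}(y)$ and $\iota_{F,F''}(y)$ both have the same image as $y$ in $K_*(D^*_\Gamma(\cE_{F\oplus F'\oplus F''}))$. By the first assertion, $K_*(D^*_\Gamma(\cE_{F''}))$ injects into this group, so the two classes are equal.
\end{proof}

Taking $Z=Z'$ gives canonical isomorphisms between the sequences of any two ample modules. With Example \ref{ex:BM} and Remark \ref{rem:same}, this proves Theorem \ref{thm:A}.

\begin{remark}\label{rem:maps}
These are the transition maps of \cite[Section 3.2]{BM}. There $j_*$ is followed by $(\Ad W)_*$, where $W:\cE_{F\oplus F'}\to\cE_{F'}$ is a unitary given by a finite sum $\sum_\gamma(cV\gamma(c))_AU_\gamma$ with $V\in\fD(F\oplus F',F')$. Commuting $c$ past $V$ gives $W\sim V^\flat$. The restriction of $W$ to $\cE_{F'}$ is therefore an isometry in $D^*_\Gamma(\cE_{F'})$. Conjugation by an isometry of an algebra is the identity on its $K$-theory, so $(\Ad W)_*=(j'_*)^{-1}$.
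\end{remark}

\subsection{Passage to the limit}

Take a metrizable model of $\EG$, as in \cite{BCH}. Its non-empty cocompact subspaces $Z$ satisfy the conventions of Section \ref{sec:facts} and are directed by inclusion. By definition, $RK_{i,\Gamma}(\EG,B)=\varinjlim KK_i^\Gamma(Z,B)$, and the assembly map is $\mu_i=\varinjlim\mu_Z$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Choose an ample module $F_Z$ for each $Z$. By Proposition \ref{prop:funct}, the sequences \eqref{eq:HR} form a directed system, and any two families of choices give canonically isomorphic systems. A directed limit of exact sequences is exact. We obtain the six-term sequence, with coefficients in $B$ and with third term
$$\cS_i(\Gamma,B)=\varinjlim_ZK_{i+1}(D^*_\Gamma(\cE_{F_Z})).$$
For $B=C(X)$, Example \ref{ex:BM} and Remarks \ref{rem:same} and \ref{rem:maps} show that this is the group $\cS_i(\Gamma,X)$ of \cite{BM}.
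\end{proof}

\begin{corollary}
The assembly maps for the chosen completion are bijective if and only if $\cS_0(\Gamma,X)=\cS_1(\Gamma,X)=0$. In particular this criterion applies to the rectified conjecture of \cite{BGW} with coefficients in $C(X)$.
\end{corollary}

\section{Further comments}

The algebra $\fQ(F)$ and the Paschke isomorphism do not involve the completion. Apart from the map $B\rtimes_{\max}\Gamma\to A$, the only property of $A$ that we used is the continuity of $\mathbb E$, in Proposition \ref{prop:ext}. This is why neither Morita compatibility nor a crossed product functor is required. Of the space $X$ we used only compactness and the separability of $C(X)$.

Proposition \ref{prop:abs} is weaker than the equivariant Pimsner--Popa--Voiculescu theorem of \cite{BR22}, which produces unitaries with norm control and allows noncommutative proper algebras. We do not recover that theorem; the Higson--Roe sequence does not need it.

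\end{document}
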